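# A short proof that matrix superharmonic priors give minimax estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda and Strawderman proved that a generalized Bayes estimator of a normal mean matrix is minimax under matrix quadratic loss if the prior, or the square root of its marginal, is matrix superharmonic. We derive this directly from the mean value inequality that defines matrix superharmonicity. The argument consists of completing a square, the bound $\cosh s\ge 1+s^2/2$, and Fatou's lemma. It needs no integration by parts, no second derivatives and no integrability conditions. For one column it proves Stein's classical theorem.

## 1. Introduction

### The theorem

We observe $X=M+Z\in\mathbb R^{n\times p}$, where $M$ is unknown and $Z$ has independent $N(0,1)$ entries. Let $\varphi$ be the density of $Z$. Write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$ and $|A|^2=\langle A,A\rangle$. Gradients are $n\times p$ matrices, and $A\preceq B$ means that $B-A$ is positive semidefinite.

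The matrix quadratic risk of an estimator $\delta$ is
$$R(M,\delta)=\mathbb E\big[(\delta(X)-M)^\top(\delta(X)-M)\big].$$
Following [MS], $\delta$ is *minimax* if, for every $c\in\mathbb R^p$, it minimizes
$$\sup_M\, c^\top R(M,\delta)\,c=\sup_M\,\mathbb E\,|(\delta(X)-M)c|^2$$
among all estimators.

Throughout, $\omega$ is uniform on the unit sphere of $\mathbb R^n$ and independent of $Z$. A function $f:\mathbb R^{n\times p}\to[0,\infty]$ is *matrix superharmonic* if it is lower semicontinuous, is not identically infinite, and satisfies
$$\mathbb E f(x+\omega c^\top)\le f(x)\qquad\text{for all }x\in\mathbb R^{n\times p},\ c\in\mathbb R^p. \tag{1}$$

A prior is a nonzero measure $\Pi$, possibly of infinite mass. Suppose that its marginal $m(x)=\int\varphi(x-A)\,\Pi(dA)$ is finite everywhere. Then $m$ is positive and smooth, because $e^{|x|^2/2}m(x)$ is an everywhere finite Laplace transform. Differentiating under the integral gives the usual formula for the generalized Bayes estimator, that is, the posterior mean [Br]:
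$$\delta_\Pi(x)=x+\nabla\log m(x).$$

**Theorem 1** (Matsuda and Strawderman [MS, Theorems 4.3 and 4.6]). *Let $\Pi$ be a prior whose marginal $m$ is finite everywhere. Suppose that*

*(a) $\sqrt m$ is matrix superharmonic, or*

*(b) $\Pi$ has a matrix superharmonic density $\pi$.*

*Then $R(M,\delta_\Pi)\preceq nI_p$ for every $M$, and $\delta_\Pi$ is minimax.*

We use the numbering of the arXiv version of [MS]. There the statement of Theorem 4.6 omits the word "matrix", although its proof and the abstract use the matrix condition. Section 3.4 shows that the word is necessary.

### Previous proofs

The case $p=1$ is due to Stein [S1, S2]. The proof in [MS] extends his method and has three parts.

1. Gaussian integration by parts gives an unbiased estimate of $R$ in terms of a matrix divergence.
2. A second-order calculation rewrites this estimate as $nI_p+4\widetilde\Delta\sqrt m/\sqrt m$, where $\widetilde\Delta$ is a matrix Laplacian.
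3. A second-order Taylor expansion turns (1) into $\widetilde\Delta\sqrt m\preceq0$.

The first part also needs integrability of the derivatives involved. Stein [S2] assumes conditions of this kind, and the arXiv version of [MS] leaves them implicit.

One can shorten this proof by rotating $c$ onto the first coordinate axis, conditioning on the other columns, and quoting Stein's theorem. This removes the matrix notation, but the same three parts remain inside the quoted theorem. The unbiased risk estimate is also the method of the survey [GLX] and of later work such as [M, BSG]. I know of no earlier proof of Theorem 1 that avoids it.

### What is new

The contribution is the proof in Section 2. It replaces all three parts by one exponential moment bound, into which (1) is inserted as it stands. Every integrand is nonnegative, so there is no integrability to check. The proof also applies unchanged to singular estimators such as that of Efron and Morris. Unlike Stein's method, it gives an upper bound on the risk rather than an exact formula.

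The idea of symmetrizing a kernel against a positive superharmonic function and passing to a limit is known from the theory of Hardy inequalities; see Frank and Seiringer [FS] and Bogdan, Dyda and Kim [BDK, Section 3]. The link between quadratic risk and Dirichlet integrals goes back to Brown [Br]. Our proof uses no result from that theory.

Section 3 is not needed for Theorem 1. It shows that the finiteness hypothesis is redundant, and it recovers the main examples of [MS] with little computation.

## 2. The proof

**Lemma 2.** *Let $u:\mathbb R^{n\times p}\to[0,\infty]$ be a Borel function satisfying (1). Suppose that $u$ is positive, finite and differentiable at almost every point, and put $\delta(x)=x+2\nabla\log u(x)$. Then, for all $M$ and $c$,*
$$\mathbb E\,|(\delta(X)-M)c|^2\le n|c|^2 .$$

*Proof.* Let $V=\omega c^\top$, so that $|V|=|c|$. For $t>0$ define the almost surely finite random variable
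$$D_t=t\langle Z,V\rangle+\log u(X+tV)-\log u(X-tV).$$

Completing the square gives $e^{\langle z,w\rangle}\varphi(z)=e^{|w|^2/2}\varphi(z-w)$. Hence $\mathbb E[e^{\langle Z,w\rangle}F(X)]=e^{|w|^2/2}\,\mathbb E F(X+w)$ for every Borel $F\ge0$. Apply this conditionally on $V$ with $w=tV$, and then apply (1) conditionally on $X$:
$$\mathbb E\,e^{D_t}
=\mathbb E\Big[e^{t\langle Z,V\rangle}\,\frac{u(X+tV)}{u(X-tV)}\Big]
=e^{t^2|c|^2/2}\;\mathbb E\,\frac{u(X+2tV)}{u(X)}
\le e^{t^2|c|^2/2}. \tag{2}$$

Replacing $V$ by $-V$ preserves the law of $(Z,V)$ and changes the sign of $D_t$. Therefore
$$\mathbb E\,e^{D_t}=\mathbb E\cosh D_t\ge1+\tfrac12\,\mathbb E D_t^2. \tag{3}$$

As $t\to0$ along a sequence, almost surely
$$D_t/t\to\langle Z+2\nabla\log u(X),V\rangle=\omega^\top(\delta(X)-M)c.$$
Since $\mathbb E\,\omega\omega^\top=I_n/n$, Fatou's lemma, (2) and (3) give
$$\frac1n\,\mathbb E\,|(\delta(X)-M)c|^2
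\le\liminf_{t\to0}\frac{\mathbb E D_t^2}{t^2}
\le\lim_{t\to0}\frac{2\,(e^{t^2|c|^2/2}-1)}{t^2}=|c|^2.\qquad\blacksquare$$

*Proof of Theorem 1.* In case (b) we have $m(x)=\mathbb E\,\pi(x+Z)$. By Jensen's inequality, Tonelli's theorem and (1) for $\pi$,
$$\Big(\mathbb E\sqrt{m(x+\omega c^\top)}\Big)^2\le\mathbb E\,m(x+\omega c^\top)=\mathbb E\,\pi(x+Z+\omega c^\top)\le\mathbb E\,\pi(x+Z)=m(x). \tag{4}$$
So in both cases Lemma 2 applies to $u=\sqrt m$, and it gives $R(M,\delta_\Pi)\preceq nI_p$.

For the matching lower bound, give $M$ independent $N(0,\tau)$ entries. Given $X$, these entries are independent with variance $\tau/(1+\tau)$. Every estimator of $Mc$ therefore has average risk, and hence maximum risk, at least $n|c|^2\tau/(1+\tau)$. Let $\tau\to\infty$. $\blacksquare$

The reduction (4) is the same as in [MS], and the lower bound is the classical one. They are included to make the proof self-contained.

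## 3. Complements

### 3.1. The marginal is automatically finite

**Proposition 3.** *Each of (a) and (b) implies that $m$ is finite everywhere.*

*Proof.* Let $f$ be matrix superharmonic. A standard normal vector in $\mathbb R^n$ has the law of $r\omega$, with $r\ge0$ independent of $\omega$. By (1), adding such a vector to one column of the argument does not increase the mean of $f$. Doing this for each column in turn gives
$$\mathbb E f(x+Z)\le f(x).$$
Choosing $x$ with $f(x)<\infty$ shows that $f$ is finite almost everywhere.

In case (a), take $f=\sqrt m$. In case (b), take $f=\pi$, for which the inequality reads $m\le\pi$. In either case $m$ is finite almost everywhere.

Finally, $\varphi(z)^2=e^{|y|^2}\varphi(z+y)\varphi(z-y)$, so the Cauchy–Schwarz inequality gives
$$m(x)^2\le e^{|y|^2}\,m(x+y)\,m(x-y).$$
For each $x$, the right side is finite for almost every $y$. $\blacksquare$

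This replaces [MS, Proposition 4.10], which proves finiteness for one family of priors using noncentral Wishart moments and hypergeometric functions of a matrix argument.

### 3.2. The determinant priors

Here we use one textbook fact: if $g\in C^2(\mathbb R^n)$ and $\Delta g\le0$, then the mean of $g$ over any sphere is at most its value at the centre [H].

**Proposition 4** ([MS, Theorem 4.9], with $a=\alpha+n+p-1$). *For $0\le a\le n-p-1$ and $\beta\ge0$, the function*
$$f_{a,\beta}(x)=\det(x^\top x+\beta I_p)^{-a/2}$$
*is matrix superharmonic.*

*Proof.* First let $\beta>0$. Since $f_{a,\beta}(xO)=f_{a,\beta}(x)$ for orthogonal $O$, it suffices to check (1) when $c$ lies on the first coordinate axis. Write $x=(y,B)$, where $y$ is the first column, and hold $B$ fixed. The Schur complement formula gives
$$\det(x^\top x+\beta I_p)=\det(B^\top B+\beta I_{p-1})\,q(y),$$
where
$$q(y)=\beta+y^\top Qy,\qquad Q=I_n-B(B^\top B+\beta I_{p-1})^{-1}B^\top .$$
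(For $p=1$, take $Q=I_n$.)

We have $0\preceq Q\preceq I_n$, and $Q$ is the identity on $\ker B^\top$. Hence $|Qy|^2\le q(y)$ and $\operatorname{tr}Q\ge n-p+1\ge a+2$. It follows that
$$\Delta_y\,q^{-a/2}=-a\,q^{-a/2-1}\Big(\operatorname{tr}Q-(a+2)\frac{|Qy|^2}{q}\Big)\le0,$$
which proves (1).

As $\beta\downarrow0$, the functions $f_{a,\beta}$ increase to $f_{a,0}$, which is finite at matrices of rank $p$. Lower semicontinuity and (1) both pass to increasing limits. $\blacksquare$

By Theorem 1 and Proposition 3, all these priors give minimax estimators. This is [MS, Theorem 4.11]. It includes the singular value shrinkage prior $f_{n-p-1,0}$ of Matsuda and Komaki [MK].

### 3.3. The size of the improvement

**Corollary 5.** *Let $u$ be as in Lemma 2, and put $G=\nabla\log u(X)$. For $0\le\lambda\le2$,*
$$R(M,X+\lambda G)\preceq nI_p-\lambda(2-\lambda)\,\mathbb E[G^\top G].$$

*Proof.* By Lemma 2, $Z+2G$ is square integrable, and hence so is $G$. Take expectations in the identity
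$$|(Z+\lambda G)c|^2+\lambda(2-\lambda)|Gc|^2=\Big(1-\frac\lambda2\Big)|Zc|^2+\frac\lambda2\,|(Z+2G)c|^2 .$$
By Lemma 2 again, the right side has mean at most $n|c|^2$. $\blacksquare$

In case (b) of Theorem 1, (4) shows that $m$ itself satisfies (1). Taking $u=m$ and $\lambda=1$ gives
$$R(M,\delta_\Pi)\preceq nI_p-\mathbb E\big[(\delta_\Pi(X)-X)^\top(\delta_\Pi(X)-X)\big].$$

Next suppose that $a=n-p-1>0$, and take $u=f_{a,0}$. This function is smooth off the null set of rank-deficient matrices, and $G=-aX(X^\top X)^{-1}$. For $0\le k\le2a$ we obtain
$$R\big(M,\;X-kX(X^\top X)^{-1}\big)\preceq nI_p-k(2a-k)\,\mathbb E\big[(X^\top X)^{-1}\big].$$
All these estimators are therefore minimax. The choice $k=a$ is the Efron–Morris estimator [EM]. For it, the right side equals the exact risk computed in the proof of [MS, Theorem 2.5], so the bound is sharp.

### 3.4. Ordinary superharmonicity is not enough

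Let $p\ge3$ and $\pi(M)=(1+\sum_j M_{1j}^2)^{-(p-2)/2}$. This prior is bounded and superharmonic on $\mathbb R^{np}$. Its Bayes estimator $\delta$ changes only the first row of $X$.

If $\delta$ were minimax, then taking $c$ to be the first coordinate vector would give $\mathbb E(\delta_{11}(X)-M_{11})^2\le1$ for all $M$. Fix the other entries of $M$ at zero, so that $\delta_{11}(X)$ is a randomized estimator of $M_{11}$ based on $X_{11}$.

In one dimension, $X_{11}$ is admissible under squared error [Bl]. Strict convexity of the loss then forces $\delta_{11}(X)=X_{11}$ almost surely, since otherwise the average of the two would dominate $X_{11}$. Thus $m$ does not depend on $x_{11}$. This is impossible, because $m>0$ and $m\to0$ as $x_{11}\to\infty$.
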